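\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,dsfont,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathds{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\diver}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\title{Strong solutions without uniqueness for a nonlinear stochastic diffusion-convection equation with reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
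\maketitle

\begin{abstract}
We consider a stochastic diffusion-convection equation, reflected at zero and governed by a Leray-Lions operator $-\diver a(t,x,u,\nabla u)$, in any dimension and for any exponent $1<p<\infty$. The existence theorem of Sapountzoglou, Tahraoui, Vallet and Zimmermann requires the flux and the reaction term to be Lipschitz continuous in $u$. We prove that, for non-random coefficients, continuity is enough: a probabilistically strong solution exists, although pathwise uniqueness fails in this class. The noise is only Hilbert-Schmidt in $L^2$ and may be multiplicative. The solution has continuous paths and satisfies the energy equality. The proof combines the $L^1$-stability of regularized problems with the Efron-Stein inequality to obtain compactness on the given probability space.
\end{abstract}

\section{Introduction}
\subsection{Motivation of the study and state of the art}
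This paper is concerned with the reflected problem
\begin{equation}\label{P}
\begin{cases}
du-\diver a(\cdot,u,\nabla u)\,dt+f(\cdot,u)\,dt=\big(\Phi+\sigma(\cdot,u)\big)\,dW+d\eta\\
u(0,\cdot)=u_0\geq0\\
u\geq0,\ \eta\geq0\ \text{and}\ \int_{Q_T}u\,d\eta=0
\end{cases}\tag{P}
\end{equation}
under homogeneous Dirichlet conditions. The unknowns are the state $u$ and the measure $\eta$, which keeps $u$ non-negative and acts only where $u$ vanishes. We look for \emph{probabilistically strong} solutions, that is, solutions adapted to a prescribed stochastic basis.

The study of reflected stochastic PDEs began in one space dimension with \cite{HP,NP}. Quasilinear equations in higher dimension were treated by potential theory in \cite{DMZ}, and pseudomonotone obstacle problems with a regular reflection measure in \cite{STVZ23}. More recent contributions deal with degenerate diffusions \cite{DL}, Dean-Kawasaki equations \cite{LZ} and locally monotone equations reflected in a ball \cite{LLZ}.

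The closest work is that of Sapountzoglou, Tahraoui, Vallet and Zimmermann \cite{STVZ}. Their Theorem 2.6 gives a solution of \eqref{P} with right-continuous paths in the following setting: $p\geq2$, $\sigma=0$, $f$ is Lipschitz, and $\Phi$ takes values in a Sobolev space embedded in $\C(\overline D)\cap W^{1,p}_0(D)$. The flux is strictly monotone in $\nabla u$ and \emph{Lipschitz continuous in $u$}, see $(A3)$ below. A variant covers $\frac{2d}{d+1}<p<2$. Under $(A3)$, Sapountzoglou \cite{S} proved uniqueness among solutions with additional regularity.

Condition $(A3)$ is not needed for existence in the deterministic Leray-Lions theory. In the stochastic theory, however, the usual compactness method yields only convergence in law, and one returns to the given probability space by comparison or pathwise uniqueness. This is so even without reflection. Strong solutions are obtained in this way in \cite{VZ,SZ,BT}, and from monotonicity in \cite{LeZhu}, where the flux does not depend on $u$. For a continuous flux $a(u,\nabla u)$, martingale solutions are constructed in \cite{DGL}.

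We show that, for non-random coefficients, $(A3)$ can be deleted: \eqref{P} has a strong solution for every monotone and coercive Carath\'eodory flux with the usual growth. No modulus of continuity in $u$ and no regularity in $(t,x)$ is assumed. We are not aware of such a result even for the equation without reflection. It cannot be reached through pathwise uniqueness, which is false in this class (Proposition \ref{example}). The theorem also allows all $p>1$, a merely continuous $f$, and Hilbert-Schmidt noise with a multiplicative part.

The proof rests on two facts. First, the regularized problems are stable in $L^1(D)$, uniformly in the regularization of $a$. Second, any limit in law, after subtraction of its martingale part, has zero quadratic variation in $L^2(D)$. Now resample $W$ on one interval of a fine partition, keeping a rounded value of its increment fixed. By the two facts, the squared effects of these resamplings on the solution have a small sum. The Efron-Stein inequality \cite{ES} then shows that the approximate solutions are close to functions of finitely many discrete random variables, and compactness follows.

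Constructing strong solutions by compactness on Wiener space is an idea from \cite{DMN,BS,MP}; see \cite{BK} for a recent application. These works estimate Malliavin derivatives together with their regularity, and we have no such estimates here. Testing measurability by resampling the noise is in the spirit of \cite{Ts}. We also use the time regularization of Landes \cite{La}, and the link between energy equality and quadratic variation that appears in the proof of It\^o's formula in \cite{KR}. The penalization and the $L^1$-comparison of the approximations follow \cite{STVZ}.

\subsection{Notations and assumptions}\label{assumptions}
Let $D\subset\R^d$, $d\geq1$, be a bounded Lipschitz domain, $T>0$, $Q_T=(0,T)\times D$, $1<p<\infty$ and $p'=\frac p{p-1}$. We write $\|\cdot\|_r$ for the norm of $L^r(D)$ and $(\cdot,\cdot)$ for the integral over $D$ of a product, also for vector-valued functions. We set $V=W^{1,p}_0(D)\cap L^2(D)$. Non-negative elements of $V$ are limits in $V$ of non-negative elements of $\D(D)$. For a function $v$ of time and $h>0$, let
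\[
v^h(t)=\frac1h\int_0^te^{-(t-s)/h}v(s)\,ds,\qquad\text{so that}\quad h\,\partial_tv^h=v-v^h,\quad v^h(0)=0.
\]
This operation preserves positivity and adaptedness, and $v^h\to v$ as $h\to0$ in any Bochner space $L^r(0,T;E)$, $r<\infty$, containing $v$.

A stochastic basis consists of $(\Omega,\F,\PP)$, a complete right-continuous filtration $(\F_t)_{t\geq0}$ and a cylindrical $(\F_t)$-Wiener process $W=(\beta^1,\beta^2,\dots)$ in $\ell^2$. The paths of $W$ are continuous in a Hilbert space $U_0$ of sequences with Hilbert-Schmidt embedding $\ell^2\subset U_0$. We identify $HS(\ell^2;L^2(D))$ with $L^2(D;\ell^2)$ and put $\mu=\PP\otimes dt\otimes dx$.

The functions $a:Q_T\times\R\times\R^d\to\R^d$, $f:Q_T\times\R\to\R$ and $\sigma:Q_T\times\R\to\ell^2$ are non-random Carath\'eodory functions. Their argument $(t,x)$ is usually omitted. There are constants $C_1,C_2,L_\sigma>0$ and $0\leq\kappa\in L^1(Q_T)$ such that, for a.e.\ $(t,x)$ and all values of the other variables:
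\begin{itemize}
\item[$(A1)$] Monotonicity: $(a(\lambda,\xi)-a(\lambda,\zeta))\cdot(\xi-\zeta)\geq0$.
\item[$(A2)$] Coercivity and growth:
\[
a(\lambda,\xi)\cdot\xi\geq C_1|\xi|^p-C_2\lambda^2-\kappa,\qquad |a(\lambda,\xi)|^{p'}\leq C_2(|\xi|^p+|\lambda|^p+\lambda^2)+\kappa.
\]
\item[$(F)$] Reaction: $|f(\lambda)|\leq C_2|\lambda|+\kappa^{1/2}$.
\item[$(N)$] Noise: $\sigma(0)=0$ and $|\sigma(\lambda)-\sigma(\lambda')|\leq L_\sigma|\lambda-\lambda'|$. The process $\Phi$ is progressively measurable and belongs to $L^2(\Omega\times(0,T);L^2(D;\ell^2))$.
\end{itemize}
Initial values are always non-negative, $\F_0$-measurable elements of $L^2(\Omega\times D)$. We abbreviate
\[
G(t,v)=\Phi(t)+\sigma(t,\cdot,v),\qquad N_u(t)=u_0+\int_0^tG(u)\,dW.
\]
The next two conditions are \emph{not} assumed unless we say so.
\begin{itemize}
\item[$(A3)$] $|a(\lambda,\xi)-a(\lambda',\xi)|\leq(C_3|\xi|^{p-1}+b)|\lambda-\lambda'|$ for some $C_3\geq0$ and $b\in L^{p'}(Q_T)$.
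\item[$(F')$] $\lambda\mapsto f(\lambda)+L_f\lambda$ is non-decreasing for some $L_f\geq0$.
\end{itemize}

\subsection{Outline}
Section \ref{s2} contains the notion of solution and the results. The regularized problems are introduced and estimated in Section \ref{s3}. In Section \ref{s4} we prove an energy inequality for supersolutions and use it to identify limits. Section \ref{s5} establishes compactness on the given probability space and proves the main theorem. Random integrands $\Phi$ are treated in Section \ref{s6}. The example of non-uniqueness is in the Appendix (Section \ref{A}).

\section{Main results}\label{s2}
\subsection{Complements of measure theory}
As in \cite{STVZ}, a random Radon measure $\eta$ on $Q_T$ is \emph{weak-$\ast$ adapted} if $\int_{(0,t]\times D}\psi\,d\eta$ is $\F_t$-measurable for all $\psi\in\C_c(Q_T)$ and $t\in(0,T)$. Since $\eta$ may be singular, the minimality condition needs a precise representative of $u$. For $0\leq v\in L^1(Q_T)$, extended by zero, we set
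\[
\hat v(t,x)=\liminf_{j\to\infty}\ \liminf_{l\to\infty}\ \frac{j}{|B_{1/l}|}\int_{t-1/j}^t\int_{B_{1/l}(x)}v\,dy\,ds\qquad(j,l\in\N).
\]
This Borel function is defined everywhere. It equals $v$ a.e., by Lebesgue's differentiation theorem applied in $x$ and then in $t$, and it equals $v$ at every point of continuity.

\subsection{Definitions and main theorem}
\begin{definition}\label{solution}
A pair $(u,\eta)$ is a solution to \eqref{P} on a given stochastic basis if:
\begin{itemize}
\item[$i.)$] $u\geq0$ is adapted, $u(0)=u_0$, and
\[u\in L^2(\Omega;\C([0,T];L^2(D)))\cap L^p(\Omega;L^p(0,T;W^{1,p}_0(D))).\]
\item[$ii.)$] $\eta$ is a weak-$\ast$ adapted non-negative Radon measure on $Q_T$ and, a.s.,
\[\partial_t(u-N_u)-\diver a(u,\nabla u)+f(u)=\eta\quad\text{in }\D'(Q_T).\]
\item[$iii.)$] $\int_{Q_T}\hat u\,d\eta=0$ a.s.
\item[$iv.)$] A.s., for all $t\in[0,T]$,
\[
\|u(t)\|_2^2+2\int_0^t\big[(a(u,\nabla u),\nabla u)+(f(u),u)\big]ds=\|u_0\|_2^2+2\int_0^t(u,G(u)\,dW)+\int_0^t\|G(u)\|_2^2\,ds.
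\]
\end{itemize}
Since $u$ determines $\eta$, we also call $u$ a solution.
\end{definition}

\begin{remark}\label{compare}
In the setting of \cite[Theorem 2.6]{STVZ}, such a pair is a solution in the sense of \cite[Definition 2.4]{STVZ}. Indeed, $\hat u$ is an admissible representative. Moreover, there $p\geq2$ and $z=u-\int_0^\cdot\Phi\,dW$ lies in the space in $i.)$. Let $\mathcal W$ be the space of $\xi\in L^p(0,T;W^{1,p}_0(D))$ with $\partial_t\xi\in L^{p'}(0,T;W^{-1,p'}(D))$. Then
\[
\xi\mapsto(z(T),\xi(T))-(u_0,\xi(0))+\int_0^T\big[-\langle\partial_t\xi,z\rangle+(a(u,\nabla u),\nabla\xi)+(f(u),\xi)\big]dt
\]
extends $\eta$ to an element of $L^{p'}(\Omega;\mathcal W')$, as required there.
\end{remark}

\begin{theorem}[Existence of strong solutions]\label{main}
Let $1<p<\infty$, assume $(A1)$, $(A2)$, $(F)$, $(N)$, and let $\Phi$ be non-random. On every stochastic basis and for every initial value $u_0$, Problem \eqref{P} has a solution $(u,\eta)$ adapted to the augmented filtration generated by $u_0$ and $W$.

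The solutions can be selected simultaneously for all initial values so that $u_0\leq v_0$ implies $u\leq v$. If $(F')$ holds, the selection also satisfies
\begin{equation}\label{contraction}
\E\|(u(t)-v(t))^+\|_1\leq e^{L_ft}\,\E\|(u_0-v_0)^+\|_1,\qquad t\in[0,T].
\end{equation}
\end{theorem}

In \cite{STVZ} the integrand $\Phi$ may be random. For this case we prove the following.

\begin{theorem}[Random integrands]\label{random}
Let $1<p<\infty$, assume $(A1)$, $(A2)$, $(F)$, $(N)$, and let $u_0$ be an initial value.
\begin{itemize}
\item[$i.)$] There is a solution on some stochastic basis carrying a copy in law of $(u_0,\Phi,W)$.
\item[$ii.)$] Suppose there are $0=s_0<\dots<s_m=T$ such that the restriction of $\Phi$ to $(s_i,s_{i+1})$ is $\F_{s_i}$-measurable for each $i$. Then there is a solution on the given basis.
\item[$iii.)$] If $(A3)$ and $(F')$ hold and $\sigma=0$, there is exactly one solution on the given basis.
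\end{itemize}
\end{theorem}

By Remark \ref{compare}, part $iii.)$ contains \cite[Theorem 2.6]{STVZ}. Part $ii.)$ covers all elementary integrands, hence a dense class. We do not know whether a solution exists on the given basis for \emph{every} progressively measurable $\Phi$ when $(A3)$ fails.

Uniqueness is lost as soon as $(A3)$ is relaxed to a H\"older condition.

\begin{proposition}\label{example}
Let $1<p<\infty$ and $0<\alpha<1$. There are a time-independent, strictly monotone flux satisfying $(A2)$ and
\[
|a(x,\lambda,\xi)-a(x,\lambda',\xi)|\leq b(x)|\lambda-\lambda'|^\alpha,\qquad b\in L^{p'}(D),
\]
a bounded non-random $u_0\geq0$ and $0\neq\phi\in\D(D)$ with the following property. For $f=0$, $\sigma=0$ and $\Phi\,dW=\phi\,d\beta^1$, Problem \eqref{P} has uncountably many solutions on every stochastic basis.
\end{proposition}

\section{Approximation procedure and estimates}\label{s3}
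In this section and the next, $\Phi$ may be random. We put $q=p+2$.

\subsection{The regularized problems}
\begin{lemma}\label{flux}
There are Carath\'eodory functions $a_n=\tilde a_n+r_n$ and constants $K_n$, $n\in\N$, such that:
\begin{itemize}
\item[$i.)$] $\tilde a_n$ satisfies $(A1)$ and, after a change of $C_1,C_2,\kappa$ independent of $n$, also $(A2)$. For a.e.\ $(t,x)$, $\tilde a_n\to a$ locally uniformly in $(\lambda,\xi)$.
\item[$ii.)$] $r_n(\lambda,\xi)\cdot\xi\geq\frac1{2n}|\xi|^q$ and $|r_n(\lambda,\xi)|\leq\frac3n(1+|\xi|^{q-1})$.
\item[$iii.)$] $(a_n(\lambda,\xi)-a_n(\lambda',\zeta))\cdot(\xi-\zeta)\geq-K_n|\lambda-\lambda'|^2$ and $|a_n(\lambda,\xi)|\leq K_n(1+|\xi|^{q-1})$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $T_n$ be the truncation at heights $\pm n$ and set
\[
\tilde a_n(\lambda,\xi)=n\int_0^{1/n}a(T_n(\lambda)+s,\xi)\,ds\ \text{ on }\{\kappa\leq n\},\qquad\tilde a_n(\lambda,\xi)=|\xi|^{p-2}\xi\ \text{ on }\{\kappa>n\}.
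\]
Then $i.)$ holds. By $(A2)$, both $|\tilde a_n|$ and its Lipschitz constant in $\lambda$ are at most $c_n(1+|\xi|)^{p-1}$ for some $c_n$. Choose $R>0$ with
\begin{equation}\label{R}
c_n(1+2s)^{p-1}\leq\tfrac1{2n}s^{p+1}\qquad\text{for all }s\geq R,
\end{equation}
and define
\[
\vartheta(\xi)=\min\{1,(2-|\xi|/R)^+\},\qquad a_n=\vartheta\,\tilde a_n+\tfrac1n(1+|\xi|^p)\xi.
\]
By \eqref{R}, $(1-\vartheta)|\tilde a_n|\leq\frac1{2n}|\xi|^{q-1}$, which gives $ii.)$.

For fixed $\lambda$ and $|\zeta|\leq|\xi|$, write
\[
(\vartheta\tilde a_n)(\xi)-(\vartheta\tilde a_n)(\zeta)=\vartheta(\xi)(\tilde a_n(\xi)-\tilde a_n(\zeta))+(\vartheta(\xi)-\vartheta(\zeta))\tilde a_n(\zeta).
\]
The last term vanishes unless $|\xi|>R$ and $|\zeta|<2R$. In that case \eqref{R} bounds it by $\frac1{2n}|\xi|^p|\xi-\zeta|$. Since $(|\xi|^p\xi-|\zeta|^p\zeta)\cdot(\xi-\zeta)\geq\frac12|\xi|^p|\xi-\zeta|^2$, we obtain
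\[(a_n(\lambda,\xi)-a_n(\lambda,\zeta))\cdot(\xi-\zeta)\geq\tfrac1n|\xi-\zeta|^2.\]
Finally, $a_n$ is Lipschitz in $\lambda$ with constant $c_n(1+2R)^{p-1}$, and Young's inequality yields $iii.)$.
\end{proof}

For integers $k>C_2$ let $f_k(\lambda)=\inf_{s\in\R}\{f(\lambda+s)+k|s|\}$. These functions are $k$-Lipschitz, satisfy $(F)$, and increase to $f$ locally uniformly in $\lambda$. They inherit $(F')$ when it holds. We consider
\begin{equation}\label{approx}
du=\big[\diver a_n(u,\nabla u)-f_k(u)+nu^-\big]dt+G(u)\,dW,\qquad u(0)=u_0.
\end{equation}
Let $A:W^{1,q}_0(D)\to W^{-1,q'}(D)$ denote the drift. It is hemicontinuous and, by Lemma \ref{flux},
\begin{gather*}
2\langle Av-Aw,v-w\rangle+\|G(v)-G(w)\|_2^2\leq K\|v-w\|_2^2,\\
2\langle Av,v\rangle+\|G(v)\|_2^2\leq K\|v\|_2^2-\tfrac1n\|\nabla v\|_q^q+g,\qquad\|Av\|^{q'}\leq K\|\nabla v\|_q^q+g,
\end{gather*}
with $K$ and $g\in L^1(\Omega\times(0,T))$ depending on $(n,k)$. Under these conditions, \eqref{approx} has a unique adapted solution
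\[u_{n,k}\in L^2(\Omega;\C([0,T];L^2(D)))\cap L^q(\Omega\times(0,T);W^{1,q}_0(D)),\]
see \cite{KR} or \cite[Theorem 4.2.4]{LR}. For non-random $u_0$ and $\Phi$, uniqueness shows that $u_{n,k}$ is a measurable function of $W$, and that this function is the same on every stochastic basis.

We use the following It\^o formula \cite{Pa}. Let $w$ belong to the space just displayed and satisfy $dw=(\diver\Xi+F)\,dt+H\,dW$, with progressively measurable $\Xi\in L^{q'}(\mu)$ and $F,H\in L^2(\mu)$. If $S\in\C^2(\R)$, $S'(0)=0$ and $S''$ is bounded, then
\begin{equation}\label{ito}
d\int_DS(w)\,dx=\big[-(\Xi,S''(w)\nabla w)+(F,S'(w))+\tfrac12(S''(w),|H|^2)\big]dt+(S'(w),H\,dW).
\end{equation}
It also follows from the scalar formula by mollifying in $x$ and removing a cut-off near $\partial D$ with Hardy's inequality.

\subsection{Estimates in expectation}
In this subsection $u=u_{n,k}$. All bounds are uniform in $(n,k)$ and depend on $(u_0,\Phi)$ only through its law.

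\begin{lemma}\label{bounds}
We have
\begin{equation}\label{apriori}
\E\sup_{t\leq T}\|u(t)\|_2^2+\int\Big(|\nabla u|^p+|\tilde a_n(u,\nabla u)|^{p'}+\tfrac1n|\nabla u|^q+n|u^-|^2\Big)d\mu\leq C
\end{equation}
and $\int|r_n(u,\nabla u)|^{q'}d\mu\leq Cn^{1-q'}$. Moreover, for all $t$,
\begin{equation}\label{energyn}
\E\|u(t)\|_2^2+2\E\int_0^t\big[(\tilde a_n(u,\nabla u),\nabla u)+(f_k(u),u)\big]ds\leq\E\|N_u(t)\|_2^2.
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{ito} with $S(r)=r^2$. Taking expectations and discarding the non-negative terms $r_n\cdot\nabla u$ and $n|u^-|^2$ gives \eqref{energyn}. If we keep them and use $(A2)$, $(F)$, $(N)$ and the inequalities of Burkholder, Gronwall and Poincar\'e, we get \eqref{apriori}. The bound on $r_n$ then follows from Lemma \ref{flux} $ii.)$.
\end{proof}

\begin{lemma}\label{ui}
The functions $|u_{n,k}|^2+|u_{n,k}|^p$ are uniformly integrable with respect to $\mu$.
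\end{lemma}
\begin{proof}
For $M\geq1$ choose an even $S\in\C^2(\R)$ with $S=0$ on $[-M,M]$, $0\leq S''\leq2$, and $S''=2$ outside $(-2M,2M)$. Then
\[
((|r|-2M)^+)^2\leq S(r)\leq((|r|-M)^+)^2,\qquad|S'(r)|\leq2|r|\one_{|r|>M},
\]
and $r^2\one_{|r|>M}\leq2S(r)+8M^2\one_{|r|>M}$. In \eqref{ito} the contributions of $r_n$ and of the penalization are non-positive. With $\kappa_1=\kappa+|\Phi|^2$ we obtain
\[
\E\int_DS(u(t))+2C_1\E\int_0^t\!\!\int_D\one_{|u|>2M}|\nabla u|^p\leq\E\int_DS(u_0)+C\,\E\int_0^t\!\!\int_D\one_{|u|>M}(u^2+\kappa_1).
\]
Put $z_M=(|u|-2M)^+$. Gronwall's lemma and Poincar\'e's inequality for $z_M$ give
\[
\int(z_M^2+z_M^p)\,d\mu\leq C\Big(\E\|(u_0-M)^+\|_2^2+\int_{\{|u|>M\}}\kappa_1\,d\mu+M^2\mu(|u|>M)\Big),
\]
with $C$ independent of $M$. The first two terms tend to zero as $M\to\infty$, uniformly in $(n,k)$. For the third, note that $\sum_{j\geq0}4^j\mu(|u|>2^j)\leq\frac43\int u^2d\mu\leq C$. So for each $J$ and $(n,k)$ there is $M=2^j$, $J\leq j<2J$, with $M^2\mu(|u|>M)\leq C/J$. Since $(|u|-4^J)^+\leq z_M$, the function $(|u|-4^J)^+$ tends to zero in $L^2(\mu)\cap L^p(\mu)$ as $J\to\infty$, uniformly in $(n,k)$.
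\end{proof}

\begin{lemma}\label{tight}
The laws of $u_{n,k}$ are tight on $L^1(Q_T)$.
\end{lemma}
\begin{proof}
Let $0\leq\phi\in\D(D)$. Testing \eqref{approx} with $\phi$ and using Lemma \ref{bounds} shows that $\E\int_0^T(nu^-,\phi)\,dt$ is bounded. Hence $(u-N_u,\phi)$ is bounded in $L^1(\Omega;W^{1,1}(0,T))$. By the It\^o isometry, $(N_u,\phi)$ is bounded in $L^2(\Omega;H^{1/4}(0,T))$. Thus the laws of $(u,\phi)$ are tight on $L^1(0,T)$.

Let $(\phi_i)$ be a sequence of such functions separating the points of $L^1(D)$. The embedding $W^{1,p}_0(D)\subset L^1(D)$ is compact, so for each $\eps>0$ there is $J$ with
\[
\|v\|_1\leq\eps\|\nabla v\|_p+J\sum_{i\leq J}|(v,\phi_i)|,\qquad v\in W^{1,p}_0(D).
\]
Consequently, if the sets $\mathcal K_i\subset L^1(0,T)$ are compact, the set of $v$ with $\|v\|_{L^p(0,T;W^{1,p}_0(D))}\leq R$ and $(v,\phi_i)\in\mathcal K_i$ for all $i$ is totally bounded in $L^1(Q_T)$. For suitable $R$ and $\mathcal K_i$, it contains $u_{n,k}$ with probability arbitrarily close to one, uniformly in $(n,k)$.
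\end{proof}

\subsection{$L^1$-estimates}
For $\delta>0$ let $S_\delta\in\C^2(\R)$ vanish on $(-\infty,0]$ and satisfy $0\leq S_\delta''\leq\frac2\delta\one_{(0,\delta)}$ and $S_\delta'=1$ on $[\delta,\infty)$. Put $L_k=L_f$ if $(F')$ holds and $L_k=k$ otherwise.

\begin{lemma}\label{L1}
Let $k\geq l$ and $s\leq t\leq T$. Let $u$ and $v$ solve the equation in \eqref{approx} on $[s,t]$ with indices $(n,k)$ and $(n,l)$, the same $\Phi$ and $W$, and $\F_s$-measurable values $u(s),v(s)\in L^2(\Omega\times D)$ of any sign. Then
\begin{equation}\label{L1a}
\E\|(u(t)-v(t))^+\|_1\leq e^{L_k(t-s)}\,\E\|(u(s)-v(s))^+\|_1.
\end{equation}
If $k=l$, there is a constant $K_*=K_*(k,L_\sigma,T)$, independent of $n$, such that
\begin{equation}\label{L1b}
\E\|u(t)-v(t)\|_1^2\leq K_*\,\E\|u(s)-v(s)\|_1^2.
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{ito} to $w=u-v$ and $S_\delta$. By Lemma \ref{flux} $iii.)$ and $(N)$, the integrands coming from the flux and from the It\^o correction add up to at most
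\[(K_n+L_\sigma^2)S_\delta''(w)w^2\leq2(K_n+L_\sigma^2)\delta.\]
Further, $(u^--v^-)S_\delta'(w)\leq0$, and $(f_l(v)-f_k(u))S'_\delta(w)\leq L_kw^+$ because $f_l\leq f_k$. Letting $\delta\to0$ for fixed $n$, we get
\[
\|w^+(t)\|_1\leq\|w^+(s)\|_1+L_k\int_s^t\|w^+\|_1\,dr+\int_s^t\big(\one_{w>0},(\sigma(u)-\sigma(v))\,dW\big).
\]
Expectation and Gronwall's lemma give \eqref{L1a}. The last term is a martingale with quadratic variation at most $L_\sigma^2\int_s^t\|w^+\|_1^2\,dr$. We square the inequality, which also holds with $k$ in place of $L_k$, and use Gronwall's lemma again. Exchanging $u$ and $v$ and adding the results gives \eqref{L1b}.
\end{proof}

\section{Properties of $u$ and $\eta$ and limit equation}\label{s4}
\subsection{An energy inequality for supersolutions}
Let $u_0$ be an initial value, let $H\in L^2(\mu;\ell^2)$ be progressively measurable, and put $N=u_0+\int_0^\cdot H\,dW$. Let $\chi\in L^{p'}(\mu;\R^d)$ and $F\in L^2(\mu)$; these need not be adapted. Write $B_t(v)=(\chi(t),\nabla v)+(F(t),v)$. Finally, let $u\geq0$ be progressively measurable with
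\[
u\in L^p(\Omega\times(0,T);W^{1,p}_0(D)),\qquad\E\operatorname*{ess\,sup}_{t}\|u(t)\|_2^2<\infty,
\]
and put $y=u-N$. We call $u$ a \emph{supersolution} if a.s., for all $0\leq\phi\in\D(D)$, the function
\[
m_\phi(t)=(y(t),\phi)+\int_0^tB_s(\phi)\,ds
\]
agrees a.e.\ with a non-negative, non-decreasing function.

Let $X$ be the space of $\varphi\in\C([0,T];V)\cap H^1(0,T;L^2(D))$ with $\varphi(T)=0$, equipped with the norm of $L^p(0,T;W^{1,p}_0(D))\cap H^1(0,T;L^2(D))$. For a.e.\ $\omega$,
\[
\Lambda(\varphi)=\int_0^T\big[-(y,\partial_t\varphi)+B_t(\varphi)\big]dt
\]
is a continuous functional on $X$. For a supersolution we have, a.s.,
\begin{equation}\label{positive}
\Lambda(\varphi)\geq0\qquad\text{for all }0\leq\varphi\in X.
\end{equation}
Indeed, $\Lambda(\theta\phi)=-\int_0^T\theta'm_\phi\,dt\geq0$ for Lipschitz $\theta\geq0$ with $\theta(T)=0$. This extends to $0\leq\phi\in V$ by density, and to general $\varphi$ by piecewise affine interpolation in time. In particular $\eta=\partial_ty-\diver\chi+F$ is a non-negative Radon measure on $Q_T$. The defect in the energy equality is
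\[
\En(t)=\|u(t)\|_2^2+2\int_0^tB_s(u)\,ds-\|u_0\|_2^2-2\int_0^t(u,H\,dW)-\int_0^t\|H\|_2^2\,ds.
\]

\begin{proposition}\label{key}
Every supersolution satisfies $\En\geq0$ a.e.\ in $\Omega\times(0,T)$. If in addition $\E\int_0^T\En\,dt\leq0$, then:
\begin{itemize}
\item[$i.)$] $u$ has an adapted version with paths in $\C([0,T];L^2(D))$, for which $u(0)=u_0$ and $\En\equiv0$.
\item[$ii.)$] As $h\to0$,
\[
\frac1h\E\int_0^T\|y-y^h\|_2^2\,dt\to0,\qquad\frac1h\E\int_0^{T-h}\|y(t+h)-y(t)\|_2^2\,dt\to0.
\]
\item[$iii.)$] $\E\Lambda(\theta u^h)\to0$ for all $0\leq\theta\in\C^1_c([0,T))$, and $\int_{Q_T}\hat u\,d\eta=0$ a.s.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: an identity.} Set $Y=y-y^h$, $Z=N-N^h$ and
\[R_h=\|Y\|_2^2+2(Y,Z)=\|u-u^h\|_2^2-\|Z\|_2^2.\]
For $\theta\in\C^1_c([0,T))$ we have $\theta u^h\in X$ and $\Lambda(\theta u^h)=-\int_0^T\theta'\ell_h\,dt$, where
\[
\ell_h(t)=(y(t),u^h(t))-\frac1h\int_0^t(y,Y+Z)\,ds+\int_0^tB_s(u^h)\,ds.
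\]
By \eqref{positive}, $\ell_h$ agrees a.e.\ with a non-negative, non-decreasing function, and
\begin{equation}\label{ell}
0\leq\Lambda(\theta u^h)\leq\|\theta\|_\infty\,\ell_h(T-)\qquad\text{if }\theta\geq0.
\end{equation}
Since $\partial_ty^h=Y/h$, $y^h(0)=0$ and $dZ=dN-h^{-1}Z\,dt$, the product rule gives
\begin{align*}
\frac1h\int_0^t(y,Y)\,ds&=\frac1h\int_0^t\|Y\|_2^2\,ds+\frac12\|y^h(t)\|_2^2,\\
\frac1h\int_0^t(y,Z)\,ds&=\frac2h\int_0^t(Y,Z)\,ds+\int_0^t(y^h,dN)-(y^h(t),Z(t)).
\end{align*}
Substituting $u^h=u-Y-Z$ and $y^h=y-Y$ shows that
\[2(y,u^h)-\|y^h\|_2^2+2(y^h,Z)=\|u\|_2^2-\|N\|_2^2-R_h.\]
Therefore
\begin{equation}\label{identity}
2\ell_h(t)+R_h(t)+\frac2h\int_0^tR_h\,ds=\|u(t)\|_2^2-\|N(t)\|_2^2-2\int_0^t(y^h,dN)+2\int_0^tB_s(u^h)\,ds.
\end{equation}
Call the right-hand side $\En_h(t)$. By It\^o's formula for $\|N\|_2^2$, it becomes $\En(t)$ when $y^h,u^h$ are replaced by $y,u$. We have $\E\sup_t|\En_h-\En|\to0$. For the last term this follows from H\"older's inequality. For the stochastic integral it follows from Burkholder's inequality and dominated convergence, because $\|y^h(t)\|_2\leq\operatorname{ess\,sup}_s\|y(s)\|_2\in L^2(\Omega)$.

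\emph{Step 2: the cross term.} We claim that
\begin{equation}\label{gamma}
\gamma_h=\sup_{t\leq T}\frac1h\int_0^t\big(\|Y\|_2^2-2R_h\big)ds\geq0\qquad\text{satisfies}\qquad\E\gamma_h\to0.
\end{equation}
Let $\eps>0$. By density and stopping, there is a finite sum $N'=\sum_i(c_i+M_i)\phi_i$ with $\E\|N(T)-N'(T)\|_2^2\leq\eps$. Here $0\leq\phi_i\in\D(D)$, the $c_i\geq0$ are bounded and $\F_0$-measurable, and the $M_i$ are bounded continuous martingales starting at zero. Put
\[Z'=N'-(N')^h=\sum_i\big(c_ie^{-t/h}+M_i-M_i^h\big)\phi_i.\]
We have $(Z-Z')(t)=e^{-t/h}(N-N')(0)+\int_0^te^{-(t-s)/h}d(N-N')$, so the It\^o isometry gives $\frac2h\E\int_0^T\|Z-Z'\|_2^2\,dt\leq\eps$. Also, by Young's inequality,
\[
\|Y\|_2^2-2R_h\leq4\|Z-Z'\|_2^2-4(Y,Z').
\]
For $\phi=\phi_i$ and a.e.\ $t$,
\[(Y(t),\phi)=\int_{[0,t]}e^{-(t-s)/h}\big(dm_\phi(s)-B_s(\phi)\,ds\big),\]
where the non-negative measure $dm_\phi$ has mass $m_\phi(0+)$ at zero. Fubini's theorem yields
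\begin{align*}
\frac1h\int_0^T|(Y,\phi)|\,ds&\leq m_\phi(T-)+\int_0^T|B_s(\phi)|\,ds\in L^1(\Omega),\\
-\frac1h\int_0^te^{-s/h}(Y,\phi)\,ds&\leq\frac12\int_0^Te^{-s/h}|B_s(\phi)|\,ds.
\end{align*}
Moreover $c_i\geq0$, and $\sup_t|M_i-M_i^h|$ is bounded and tends to zero a.s. By dominated convergence, $\E\sup_t\big(-\frac1h\int_0^t(Y,Z')\,ds\big)\to0$. Hence $\limsup_h\E\gamma_h\leq2\eps$, which proves \eqref{gamma}.

Combining \eqref{identity} and \eqref{gamma}, we obtain a.s., for a.e.\ $t$,
\begin{equation}\label{master}
2\ell_h(t)+\frac1h\int_0^t\|Y\|_2^2\,ds+\|u(t)-u^h(t)\|_2^2\leq\En(t)+\|Z(t)\|_2^2+\delta_h,
\end{equation}
where $\delta_h=\gamma_h+\sup_t|\En_h-\En|\to0$ in $L^1(\Omega)$. Since $N$ is continuous, $Z\to0$ a.s., locally uniformly on $(0,T]$, and $\|Z\|_2\leq2\sup_t\|N\|_2$. The left-hand side of \eqref{master} is non-negative, so $\En\geq0$.

\emph{Step 3: continuity and quadratic variation.} From now on $\E\int_0^T\En\,dt\leq0$, so $\En=0$ a.e. Along a sequence with $\delta_h\to0$ a.s., \eqref{master} shows that the continuous adapted processes $u^h$ converge locally uniformly on $(0,T]$ to a version of $u$. For this version $\En=0$ on $(0,T]$, and hence $\|u(t)\|_2\to\|u_0\|_2$ as $t\to0$. From $m_\phi\geq0$ we get $\liminf_{t\to0}(u(t),\phi)\geq(u_0,\phi)$ for $0\leq\phi\in\D(D)$, and by density for $\phi=u_0$. Thus $\|u(t)-u_0\|_2\to0$, which proves $i.)$.

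Letting $t\uparrow T$ in \eqref{master} gives
\begin{equation}\label{vanish}
\E\Big[2\ell_h(T-)+\frac1h\int_0^T\|Y\|_2^2\,ds\Big]\leq\E\|Z(T)\|_2^2+\E\delta_h\to0.
\end{equation}
Since $y(t+h)-y(t)=Y(t+h)-Y(t)+\frac1h\int_t^{t+h}Y\,ds$, both limits in $ii.)$ follow.

\emph{Step 4: minimality.} The first part of $iii.)$ follows from \eqref{ell} and \eqref{vanish}. Let $\theta\in\D(0,T)$ and $\zeta\in\D(D)$ take values in $[0,1]$, and let $u^h_l(t,x)$ be the mean of $u^h(t)$ over $B_{1/l}(x)$. Then $\theta\zeta u^h_l\in X\cap\C_c(Q_T)$, and mollification shows that $\int\theta\zeta u^h_l\,d\eta=\Lambda(\theta\zeta u^h_l)$. As $l\to\infty$, $\theta\zeta u^h_l\to\theta\zeta u^h$ in $X$. By Fatou's lemma, \eqref{positive} and \eqref{ell},
\[
\int_{Q_T}\theta\zeta\liminf_lu^h_l\,d\eta\leq\Lambda(\theta\zeta u^h)\leq\Lambda(\theta u^h)\leq\ell_h(T-).
\]
Since $u\geq0$, we have $\frac1h\int_{t-h}^tu\,ds\leq e\,u^h(t)$. Fatou's lemma again gives
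\[\int_{Q_T}\theta\zeta\hat u\,d\eta\leq e\liminf_j\ell_{1/j}(T-),\]
and the right-hand side vanishes a.s.\ by \eqref{vanish}. It remains to let $\theta\zeta$ increase to $1$.
\end{proof}

\begin{corollary}\label{char}
A process $u$ is a solution if and only if it satisfies $i.)$ and $iv.)$ of Definition \ref{solution} and is a supersolution for $\chi=a(u,\nabla u)$, $F=f(u)$, $H=G(u)$. In particular, all conclusions of Proposition \ref{key} hold for solutions, and solutions can be concatenated at stopping times.
\end{corollary}
\begin{proof}
For a solution, $m_\phi$ is continuous and vanishes at zero, and it is non-decreasing because $\eta\geq0$. Conversely, Proposition \ref{key} gives the minimality condition. To see that $\eta$ is adapted, take $\psi\in\D(Q_T)$ and smooth $\theta_j\downarrow\one_{[0,t]}$ vanishing after $t+1/j$. Then $\int\theta_j\psi\,d\eta=\Lambda(\theta_j\psi)$ is $\F_{t+1/j}$-measurable. We conclude by right-continuity of the filtration and uniform approximation of $\psi\in\C_c(Q_T)$. Finally, the energy equality and the monotonicity of $m_\phi$ are preserved when continuous paths are concatenated.
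\end{proof}

\subsection{Convergence result}
Let $\mathcal X=L^1(Q_T)\times L^2(D)\times L^2(Q_T;\ell^2)\times\C([0,T];U_0)$.

\begin{proposition}\label{limit}
Let $n_j,k_j\to\infty$. On one probability space, let $u_j$ solve \eqref{approx} with indices $(n_j,k_j)$ and data $(u_{0,j},\Phi_j,W_j)$, for a filtration that may depend on $j$. Suppose that the law of the data does not depend on $j$ and that
\[(u_j,u_{0,j},\Phi_j,W_j)\to(u,u_0,\Phi,W)\quad\text{in probability in }\mathcal X.\]
Suppose also that $W$ is a Wiener process for a complete right-continuous filtration for which $u_0$ is $\F_0$-measurable and $u,\Phi$ are progressively measurable. Then $u_j\to u$ in $L^2(\mu)$, and a version of $u$ is a solution to \eqref{P}.
\end{proposition}
\begin{proof}
By Lemma \ref{ui} and Vitali's theorem, $u_j\to u$ in $L^2(\mu)\cap L^p(\mu)$, $f_{k_j}(u_j)\to f(u)$ in $L^2(\mu)$, and
\begin{equation}\label{frozen}
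\tilde a_{n_j}(u_j,\Xi)\to a(u,\Xi)\ \text{ in }L^{p'}(\mu)\qquad\text{for every }\Xi\in L^p(\mu;\R^d).
\end{equation}
By Lemma \ref{bounds}, $u$ is non-negative and has the integrability required of a supersolution, and $\nabla u_j\rightharpoonup\nabla u$ in $L^p(\mu)$. Also $r_{n_j}(u_j,\nabla u_j)\to0$ in $L^{q'}(\mu)$ and, along a subsequence, $\chi_j=\tilde a_{n_j}(u_j,\nabla u_j)\rightharpoonup\chi$ in $L^{p'}(\mu)$.

The integrands $\Phi_j+\sigma(u_j)$ converge to $G(u)$ in $L^2(\mu)$. So $\E\|N_{u_j}(t)\|_2^2\to\E\|N_u(t)\|_2^2$ uniformly in $t$. By \cite[Lemma 2.1]{DGT}, convergence in probability of the integrands in $L^2(0,T;HS)$ and of the Wiener processes in $\C([0,T];U_0)$ implies that of the stochastic integrals in $L^2(Q_T)$. Hence $N_{u_j}\to N_u$ in $L^1(\mu)$.

We take $F=f(u)$ and $H=G(u)$ in the previous subsection. For non-negative $\theta\in\C^1_c([0,T))$ and $\phi\in\D(D)$, equation \eqref{approx} shows that $\Lambda(\theta\phi)$ is the weak limit in $L^1(\Omega)$ of $\int_0^T\theta\,(n_ju_j^-,\phi)\,dt\geq0$. Using countable dense families of $\theta$ and $\phi$, we see that $u$ is a supersolution.

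Now integrate \eqref{energyn} over $t\in(0,T)$ and let $j\to\infty$. The stochastic integral in $\En$ has mean zero, so
\[
\limsup_j\int(T-t)\,\chi_j\cdot\nabla u_j\,d\mu\leq\int(T-t)\,\chi\cdot\nabla u\,d\mu-\frac12\E\int_0^T\En\,dt.
\]
Since $(\chi_j-\tilde a_{n_j}(u_j,\Xi))\cdot(\nabla u_j-\Xi)\geq0$, this and \eqref{frozen} give
\[
\frac12\E\int_0^T\En\,dt\leq\int(T-t)\,(\chi-a(u,\Xi))\cdot(\nabla u-\Xi)\,d\mu\qquad\text{for all }\Xi\in L^p(\mu;\R^d).
\]
The choice $\Xi=\nabla u$ shows that all of Proposition \ref{key} applies, and the left-hand side is zero. Taking $\Xi=\nabla u-s\Xi'$, dividing by $s>0$ and letting $s\to0$ gives $\chi=a(u,\nabla u)$. Corollary \ref{char} completes the proof.
\end{proof}

\begin{corollary}\label{skorokhod}
Let $n_j,k_j\to\infty$. Along a subsequence, there are copies in law of $(u_{n_j,k_j},u_0,\Phi,W)$ on some space $\bar\Omega$ that converge a.s.\ in $\mathcal X$ to a limit $(\bar u,\bar u_0,\bar\Phi,\bar W)$. The first components converge in $L^2(\bar\Omega\times Q_T)$, and $\bar u$ solves \eqref{P} with the data $(\bar u_0,\bar\Phi,\bar W)$.
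\end{corollary}
\begin{proof}
The copies exist by Lemma \ref{tight} and the theorems of Prokhorov and Skorokhod. Equip each quadruple with the usual augmentation of the filtration generated by its initial value and by the restrictions of its other components to $[0,t]$. Each copy solves \eqref{approx}, since this is a property of the joint law. The independence of the future Wiener increments from these restrictions is preserved under convergence in law, so $\bar W$ is a Wiener process for the limit filtration. The processes $\bar u$ and $\bar\Phi$ have progressively measurable versions, being limits of $\bar u^h$ and $\bar\Phi^h$. Proposition \ref{limit} now applies.
\end{proof}

\section{Compactness on the given probability space}\label{s5}
\subsection{Resampling the noise}
\begin{proposition}\label{compact}
Let $u_0$ and $\Phi$ be non-random and fix $k$. Then $(u_{n,k})_{n\in\N}$ is relatively compact in $L^2(\Omega\times Q_T)$.
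\end{proposition}
\begin{proof}
Write $u_n=u_{n,k}$. It suffices to show that any subsequence has a relatively compact further subsequence.

\emph{Step 1: a limit in law.} We apply Corollary \ref{skorokhod} with $f_k$ in place of $f$, noting that $(f_k)_l=f_k$ for $l\geq k$. Along a further subsequence we get copies $(\bar u_n,\bar W_n)$ of $(u_n,W)$ and a solution $\bar u$ driven by $\bar W$, with $\bar W_n\to\bar W$ a.s.\ and $\bar u_n\to\bar u$ in $L^2(\bar\Omega\times Q_T)$. We may assume that $\bar u_n(t)\to\bar u(t)$ in $L^2(\bar\Omega\times D)$ for all $t$ in a set $I\subset[0,T]$ of full measure containing $0$. This subsequence is kept from now on.

\emph{Step 2: choice of a partition.} Fix $0<t\in I$ and $\eps>0$. For a partition $0=t_0<\dots<t_m=t$, write $\Delta_iv=v(t_{i+1})-v(t_i)$ and
\[
\Gamma_i(v)=\frac1{t_{i+1}-t_i}\int_{t_i}^{t_{i+1}}G(s,v)\,ds,\qquad v\in L^2(D).
\]
For $J\in\N$ let $\Pi:U_0\to\ell^2$ truncate the first $J$ coordinates at $\pm J$, round them down to multiples of $1/J$, and set the others to zero. The range of $\Pi$ is finite. Define
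\[
e_i(v,W)=\Delta_iv-\Gamma_i(v(t_i))\,\Pi(\Delta_iW).
\]
We claim that the points $t_i\in I$ and the number $J$ can be chosen so that
\begin{equation}\label{small}
\lim_{n\to\infty}\sum_i\E\|e_i(u_n,W)\|_2^2=\sum_i\bar\E\|e_i(\bar u,\bar W)\|_2^2\leq\eps.
\end{equation}
The equality holds for any choice, because $t_i\in I$, $\Gamma_i$ is Lipschitz, and $\Pi$ is bounded and a.s.\ continuous at $\Delta_i\bar W$. For the inequality, put $\bar y=\bar u-N_{\bar u}$ and split
\[
e_i(\bar u,\bar W)=\Delta_i\bar y+\int_{t_i}^{t_{i+1}}\big[G(s,\bar u(s))-\Gamma_i(\bar u(t_i))\big]d\bar W+\Gamma_i(\bar u(t_i))\big(\Delta_i\bar W-\Pi(\Delta_i\bar W)\big).
\]

For the first term, Proposition \ref{key} $ii.)$ says that the mean over $\tau\in(0,h)$ of
\[
\sum_{i\geq0:\ \tau+(i+1)h\leq T}\bar\E\|\bar y(\tau+(i+1)h)-\bar y(\tau+ih)\|_2^2
\]
tends to zero with $h$. Choose $\tau$ so that this sum is at most its mean and all points $\tau+ih\leq T$ lie in $I$. Let the partition consist of $0$, $t$ and the points $\tau+ih<t$. The first and last intervals contribute $o(1)$, since $\bar y\in\C([0,T];L^2(\bar\Omega\times D))$. So $\sum_i\bar\E\|\Delta_i\bar y\|_2^2\to0$ as $h\to0$.

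By the It\^o isometry, the second term contributes
\[\sum_i\int_{t_i}^{t_{i+1}}\bar\E\|G(s,\bar u(s))-\Gamma_i(\bar u(t_i))\|_2^2\,ds.\]
This also tends to zero with $h$. Indeed, the piecewise time averages of $G(\bar u)$ converge to $G(\bar u)$ in $L^2$. In the norm of $L^2(\bar\Omega\times D)$, they differ from $\Gamma_i(\bar u(t_i))$ by at most $L_\sigma\sup_{|s-r|\leq h}\|\bar u(s)-\bar u(r)\|$.

We fix a small $h$. Since $\bar u(t_i)$ and $\Delta_i\bar W$ are independent, the third term tends to zero in $L^2(\bar\Omega\times D)$ as $J\to\infty$. This proves \eqref{small}.

\emph{Step 3: the Efron-Stein inequality.} We use it in the following form \cite[Theorem 3.1]{BLM}. Let $X_0,\dots,X_{m-1},X_0',\dots,X_{m-1}'$ be independent, with $X_i'$ distributed as $X_i$. Let $\Theta$ be a square-integrable function of $(X_0,\dots,X_{m-1})$, and let $\Theta^{(i)}$ be its value when $X_i$ is replaced by $X_i'$. Then
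\[\operatorname{Var}\Theta\leq\frac12\sum_i\E|\Theta-\Theta^{(i)}|^2.\]

Let $X_i$ be the path $W-W(t_i)$ on $[t_i,t_{i+1}]$. Let $\mathcal G$ be the \emph{finite} $\sigma$-field generated by the variables $\pi_i=\Pi(\Delta_iW)$. On an enlarged space, let $X_i'$ be a conditionally independent copy of $X_i$ given $\pi_i$, the pairs $(X_i,X_i')$ being independent. On each atom of $\mathcal G$ the hypotheses above hold for the conditional probability.

Let $W^{(i)}$ be the path on $[0,t]$ assembled from $X_0,\dots,X_i',\dots,X_{m-1}$. It is a Wiener process, and $\Pi(\Delta_iW^{(i)})=\pi_i$. Let $u_n^{(i)}$ be the solution of \eqref{approx} driven by $W^{(i)}$. Then $(u_n^{(i)},W^{(i)})$ has the law of $(u_n,W)$, and $u_n^{(i)}(t_i)=u_n(t_i)$. Consequently
\[
u_n(t_{i+1})-u_n^{(i)}(t_{i+1})=e_i(u_n,W)-e_i(u_n^{(i)},W^{(i)}).
\]
On $[t_{i+1},t]$, both processes solve the same equation with the same Wiener increments, for the filtration generated by $X_i'$ and the past of $W$. Here we use that $\Phi$ is non-random. By \eqref{L1b},
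\[
\E\|u_n(t)-u_n^{(i)}(t)\|_1^2\leq4K_*|D|\,\E\|e_i(u_n,W)\|_2^2.
\]
Let $\phi\in L^\infty(D)$ and $\Theta_n(t)=(u_n(t),\phi)$. We apply the Efron-Stein inequality on each atom of $\mathcal G$, take expectations and use \eqref{small}:
\[
\limsup_{n\to\infty}\E\big|\Theta_n(t)-\E[\Theta_n(t)\,|\,\mathcal G]\big|^2\leq2K_*|D|\,\|\phi\|_\infty^2\,\eps.
\]
The conditional expectations form a bounded sequence in the finite-dimensional space $L^2(\Omega,\mathcal G)$. Since $\eps$ is arbitrary, $(\Theta_n(t))_n$ is totally bounded in $L^2(\Omega)$ for every $t\in I$.

\emph{Step 4: conclusion.} Let $P_l$ be orthogonal projections of finite rank increasing to the identity of the separable space $L^2(\Omega,\sigma(W))$. By Step 3, $\sup_n\|(1-P_l)\Theta_n(t)\|_{L^2(\Omega)}\to0$ as $l\to\infty$ for $t\in I$. By \eqref{apriori} and dominated convergence, the integral of this quantity over $(0,T)$ also tends to zero. Hence $\big(\int_{Q_T}u_n\theta\phi\big)_n$ is relatively compact in $L^2(\Omega)$ for all $\theta\in L^\infty(0,T)$ and $\phi\in L^\infty(D)$.

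Take an orthonormal basis $(\varphi_l)$ of $L^2(Q_T)$ made of such products. The tails $\sum_{l>L}\E|\int_{Q_T}u_n\varphi_l|^2$ depend only on the law of $u_n$. They tend to zero as $L\to\infty$, uniformly in $n$, because $(\bar u_n)$ converges in $L^2(\bar\Omega\times Q_T)$. Thus $(u_n)$ is relatively compact in $L^2(\Omega\times Q_T)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\mathcal V$ be a countable dense subset of the cone $L^2_+(D)$ of non-negative functions. By Proposition \ref{compact} and a diagonal argument, there is an infinite set $\mathcal N\subset\N$ such that $(u_{n,k})_{n\in\mathcal N}$ converges in $L^1(\mu)$ for every $k$ and every non-random initial value in $\mathcal V$.

Suppose that $u_0$ takes finitely many values $v\in\mathcal V$. By uniqueness for \eqref{approx}, $u_{n,k}$ coincides on $\{u_0=v\}\in\F_0$ with the solution starting from $v$. So the convergence holds for such $u_0$. Since \eqref{L1a} is uniform in $n$, it extends to all initial values. Denote the limit by $u_k$.

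By \eqref{apriori}, $u_k\geq0$, and by \eqref{L1a}, $u_{k+1}\leq u_k$. Hence $u_k$ converges in $L^1(\mu)$ to some $u$. Choose $n_k\in\mathcal N$ with $n_k\geq k$ and $\|u_{n_k,k}-u_k\|_{L^1(\mu)}\leq1/k$. Then $u_{n_k,k}\to u$ in $L^1(\mu)$. In particular $u$ is progressively measurable for the augmented filtration generated by $u_0$ and $W$. Proposition \ref{limit}, applied on the given basis with the fixed data $(u_0,\Phi,W)$, shows that $u$ is a solution.

The set $\mathcal N$ does not depend on $u_0$. Passing to the limit in \eqref{L1a}, first in $n$ and then in $k=l$, gives the preservation of order and, under $(F')$, inequality \eqref{contraction} for a.e.\ $t$. By continuity they hold for all $t$. \qed

\begin{remark}
If the penalization is omitted, the same proof gives a strong solution of the equation without reflection, for initial values of any sign. In that case $m_\phi$, $\Lambda$ and $\ell_h$ vanish, so the signs of $u$ and $u_0$ play no role in Steps 1--3 of Proposition \ref{key}. The decreasing sequence $(u_k)$ converges because it is bounded in $L^2(\mu)$.
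\end{remark}

\section{The case of a random integrand $\Phi$}\label{s6}
We prove Theorem \ref{random}. Part $i.)$ is Corollary \ref{skorokhod}.

\begin{proof}[Proof of Theorem \ref{random} $ii.)$]
By concatenation it suffices to treat $m=1$. Then $z=(u_0,\Phi)$ is an $\F_0$-measurable variable in the Polish space $\mathcal Z=L^2_+(D)\times L^2(Q_T;\ell^2)$. For $\nu=(n,k)$ and non-random $\zeta\in\mathcal Z$, let $U_\nu(\zeta)$ be the solution of \eqref{approx} with data $\zeta$. Put
\[\rho_{\nu,\nu'}(\zeta)=\|U_\nu(\zeta)-U_{\nu'}(\zeta)\|_{L^1(\mu)}.\]
For fixed $\nu$, It\^o's formula and Gronwall's lemma show that the solution of \eqref{approx} is Lipschitz in mean square with respect to $(u_0,\Phi)$. Thus $\rho_{\nu,\nu'}$ is Lipschitz, and
\begin{equation}\label{conditional}
\E\big[\|u_\nu-u_{\nu'}\|_{L^1(Q_T)}\,\big|\,\F_0\big]=\rho_{\nu,\nu'}(z).
\end{equation}
Indeed, this holds when $z$ takes finitely many values, because $W$ is independent of $\F_0$, and in general by approximation.

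Consider the set of pairs $(\zeta,(\nu_j)_{j\in\N})$, with $\nu_j=(n_j,k_j)$, such that
\[n_j,k_j\geq j\quad\text{and}\quad\rho_{\nu_j,\nu_{j+1}}(\zeta)\leq2^{-j}\qquad\text{for all }j.\]
It is closed in $\mathcal Z\times(\N^2)^\N$, and its section over each $\zeta$ is non-empty by the proof of Theorem \ref{main}. By the Jankov-von Neumann theorem \cite[Theorem 18.1]{Ke}, such a set has a universally measurable selection. We evaluate it at $z$. Since $\F_0$ is complete, we obtain $\F_0$-measurable indices $\nu_j$. By \eqref{conditional}, the adapted processes $u_j=\sum_\nu\one_{\{\nu_j=\nu\}}u_\nu$ form a Cauchy sequence in $L^1(\mu)$.

The estimates \eqref{apriori}, \eqref{energyn} and Lemma \ref{ui} hold for $u_j$. To see this, multiply the It\^o formulas in their proofs by $\one_{\{\nu_j=\nu\}}$ before taking expectations, and sum over $\nu$. Since $n_j\geq j$, we also have $\int|r_{n_j}(u_j,\nabla u_j)|^{q'}d\mu\leq Cj^{1-q'}$ and $\int|u_j^-|^2d\mu\leq C/j$. The proof of Proposition \ref{limit} therefore applies unchanged, and the limit of $u_j$ is a solution.
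\end{proof}

\begin{proof}[Proof of Theorem \ref{random} $iii.)$]
We follow the $L^1$-argument of \cite{S}. Proposition \ref{key} replaces the additional regularity assumed there. Let $u,v$ be solutions with the same data, with functionals $\Lambda_u,\Lambda_v$, and put $w=u-v$. Since $\sigma=0$, we have $N_u=N_v$, and Proposition \ref{key} $ii.)$ gives $h^{-1}\int|w-w^h|^2d\mu\to0$.

For $0\leq\theta\in\C^1_c([0,T))$ let $\varphi_h=\theta S_\delta'(w^h)\in X$. As $v\geq0$, we have $0\leq\varphi_h\leq\frac2\delta\theta u^h$. By \eqref{positive} and Proposition \ref{key} $iii.)$,
\[
\E(\Lambda_u-\Lambda_v)(\varphi_h)\leq\tfrac2\delta\,\E\Lambda_u(\theta u^h)\to0.
\]
The term with the time derivative is
\[
-\int_{Q_T}w\,\partial_t\varphi_h=-\int_{Q_T}\theta'S_\delta(w^h)-\int_{Q_T}\Big[\theta'S_\delta'(w^h)(w-w^h)+\frac\theta hS_\delta''(w^h)|w-w^h|^2\Big],
\]
and the last integral tends to zero in $L^1(\Omega)$. We let $h\to0$ and use $(A1)$, $(A3)$ and $(F')$:
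\[
-\int\theta'S_\delta(w)\,d\mu\leq L_f\int\theta w^+d\mu+2\int_{\{0<w<\delta\}}\theta\,(C_3|\nabla v|^{p-1}+b)|\nabla w|\,d\mu.
\]
The last term tends to zero with $\delta$. Letting $\theta$ approach $\one_{[0,t]}$ and using Gronwall's lemma gives $w^+=0$. By symmetry $u=v$.

For existence, consider two subsequences of $(u_{n,n})$. Applied to the pair, the proof of Corollary \ref{skorokhod} shows that a further subsequence converges in law to a pair of solutions with the same data on one stochastic basis. These solutions coincide. By \cite[Lemma 1.1]{GK}, a sequence converges in probability if every pair of its subsequences has a further subsequence converging in law to a measure on the diagonal. So $(u_{n,n})$ converges in probability in $L^1(Q_T)$, and its limit is a solution by Proposition \ref{limit}.
\end{proof}

\section{Appendix: An example of non-uniqueness}\label{A}
\begin{proof}[Proof of Proposition \ref{example}]
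We may assume $0\in D$. Write $x=(x_1,x')$, where $x'$ is absent if $d=1$, and let $\mathbf e_1$ be the first unit vector. Choose $\gamma$ with $1/p'<\gamma<\min\{1,1/(\alpha p')\}$. For small $r>0$ set
\[
\Psi=\big((r-|x_1|^{1+\gamma}-|x'|^2)^+\big)^2,\qquad\psi=\partial_1\Psi=-2(1+\gamma)\Psi^{1/2}|x_1|^\gamma\operatorname{sign}x_1.
\]
Then $\psi\neq0$ a.e.\ on $\{\Psi>0\}$. The choice of $\gamma$ gives $\psi\in W^{1,p}_0(D)\cap L^\infty(D)$ and $\Psi|\psi|^{-\alpha}\one_{\psi\neq0}\in L^{p'}(D)$. Take $0\leq\phi\in\D(D)$, $\phi\neq0$, with support disjoint from that of $\Psi$, and put
\[u_0=|\psi|,\qquad z=\psi+\phi,\qquad K=|\nabla u_0|+|\nabla z|\in L^p(D).\]
Where $z(x)\neq0$, let $\eps(x)=\min\{1,|z(x)|\}/(1+K(x))$, and let $s(x,\lambda)$ be the projection of $(\lambda-u_0(x))/z(x)$ onto $[0,1]$. Elsewhere let $\eps=1$ and $s=0$. With $g(s)=s^\alpha(1-s)$, define
\begin{align*}
A(x,\xi)&=\big((|\xi|-K(x))^+\big)^{p-1}\frac\xi{|\xi|}+\eps(x)\frac\xi{1+|\xi|},\\
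a(x,\lambda,\xi)&=A(x,\xi)-A\big(x,\nabla u_0+s(x,\lambda)\nabla z\big)+g(s(x,\lambda))\Psi(x)\mathbf e_1.
\end{align*}
The map $A(x,\cdot)$ is the gradient of a strictly convex function, so $a$ is strictly monotone. Since $|\nabla u_0+s\nabla z|\leq K$, only the second summand of $A$ contributes to the second term of $a$. That term is therefore bounded by $1$ and $1$-Lipschitz in $\lambda$. The third term is bounded as well. Hence $(A2)$ holds, and so does the H\"older estimate with $b=2+2\Psi|\psi|^{-\alpha}\one_{\psi\neq0}$.

Let $\varrho=\beta^1+L$ be reflected Brownian motion, $L(t)=\sup_{s\leq t}(-\beta^1(s))$, and let $\tau=T\wedge\inf\{t:\varrho(t)=1\}$. Since $\alpha<1$, for each $c\in[0,T)$ the equation $\theta'=g(\theta)$ has a solution $\theta_c$ with values in $[0,1]$ that vanishes exactly on $[0,c]$. For $t\leq\tau$ put
\[
u_c(t)=|\psi|+\theta_c(t)\psi+\varrho(t)\phi\geq0.
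\]
Then $s(\cdot,u_c)=\theta_c$ on $\{\psi\neq0\}$ and $s(\cdot,u_c)=\varrho$ on $\{\phi>0\}$. The gradients of $u_0$, $\psi$ and $\phi$ vanish a.e.\ on $\{z=0\}$. It follows that $a(\cdot,u_c,\nabla u_c)=g(\theta_c)\Psi\mathbf e_1$ a.e., and the divergence of this field is $\theta_c'\psi$. Thus, on $[0,\tau]$,
\[
du_c-\diver a(\cdot,u_c,\nabla u_c)\,dt=\phi\,d\beta^1+\phi\,dL.
\]
The measure $\phi\,dx\,dL$ is non-negative. The energy equality follows from the finite-dimensional It\^o formula, because $(u_c,\phi)\,dL=\|\phi\|_2^2\,\varrho\,dL=0$.

We continue $u_c$ after $\tau$ by applying Theorem \ref{main} on the basis shifted by $\tau$, with initial value $u_c(\tau)$. By Corollary \ref{char} the result is a solution on $[0,T]$. Different values of $c$ give different paths on the event $\{\tau=T\}$, which has positive probability.
\end{proof}

\begin{remark}
With $\gamma=1$ and $A(x,\xi)=|\xi|^{p-2}\xi$, the same construction gives non-uniqueness for the $p$-Laplacian perturbed by a bounded Carath\'eodory convection term, though without the H\"older estimate.
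\end{remark}

\end{document}
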